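\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\O{{\mathcal{O}}}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\title[Regularity of rationally connected fibrations]{Regularity of rationally connected fibrations for nef anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the maximal rationally connected fibration of a complex projective klt pair with nef anti-log canonical divisor is an equi-dimensional morphism. No cover of the pair is needed. The fibration becomes locally constant after a quasi-\'etale cover of its base. This answers the projective case of a question of Ejiri--Gongyo. We also show that regularity fails for log canonical pairs, even for a smooth fourfold with a smooth anti-canonical divisor.
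\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}
The maximal rationally connected (MRC) fibration of a projective variety is in general only a rational map. It is much more rigid when the anti-canonical divisor is nef. Zhang~\cite{Zha05} showed that its base then has Kodaira dimension zero. Ejiri--Gongyo~\cite{EG19} bounded the anti-canonical Iitaka dimension by the dimension of its fibres. For smooth varieties, Cao--H\"oring~\cite{CH19} proved that it is a locally trivial morphism. This led Ejiri--Gongyo to ask whether the MRC fibration of every klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef can be represented by a morphism \cite[Question~6.1]{EG19}.

Campana--Cao--Matsumura~\cite{CCM21} answered this when $X$ is smooth, and Wang~\cite{Wan22} when $X_{\reg}$ is simply connected. The strongest result is due to Matsumura--Wang~\cite{MW}: some quasi-\'etale cover $X'$ of $X$ has a locally constant MRC fibration. Li--Xu~\cite{LX26} have since described the homogeneous structure of that fibration. However, a quasi-\'etale cover can change the MRC fibration, and even the dimension of its base (Example~\ref{eg:covers}). These results therefore concern a different map from the one in the question.

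The purpose of this article is to describe the MRC fibration of $X$ itself.

\begin{thm}\label{thm-intro:mrc}
Let $(X,\Delta)$ be a complex projective klt pair such that $-(K_X+\Delta)$ is nef.
\begin{enumerate}
\item The MRC fibration of $X$ is represented by a unique equi-dimensional morphism $r:X\to W$ onto a normal projective variety.
\item The variety $W$ has canonical singularities, and $K_W\sim_\Q0$.
\item There is a quasi-\'etale cover $W'\to W$ such that the normalised base change of $r:(X,\Delta)\to W$ to $W'$ is locally constant. In particular, $r$ is an analytic fibre bundle of pairs over $W_{\reg}$.
\end{enumerate}
\end{thm}

For klt pairs, the MRC fibration coincides with the maximal rationally chain connected fibration \cite[Corollary~1.5]{HM07}. Thus (1) answers the question of Ejiri--Gongyo for projective pairs. We actually prove the theorem for every dominant rational map with irreducible general fibres from $X$ to a non-uniruled variety (Theorem~\ref{thm:main}).

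The klt assumption cannot be weakened to plt.

\begin{thm}\label{thm-intro:lc}
There exist a smooth, simply connected, projective fourfold $X$ and a smooth divisor $S\in|-K_X|$ such that the MRC fibration of $X$ is not represented by a holomorphic map to any complex space.
\end{thm}

Bernasconi--Filipazzi--Patakfalvi--Tsakanikas~\cite{BFPT} showed that birational isotriviality fails for the Albanese morphism of a log canonical Calabi--Yau variety. In Theorem~\ref{thm-intro:lc}, the morphism itself does not exist.

We outline the proof of Theorem~\ref{thm-intro:mrc}. By \cite{MW} and the singular Beauville--Bogomolov decomposition, a cover $X'$ of $X$ is fibred over a product of $K$-trivial varieties. A stability argument shows that the pull-back of the MRC fibration of $X$ comes from the projection to a factor of this product (Proposition~\ref{prop:factor}). Taking norms of sections, we descend the projection to a morphism on $X$ (Proposition~\ref{prop:descent}). Finally we descend the flat connection. Along the non-abelian factors it is unique, and so it descends. Along the abelian factor we construct a new one from vector fields.

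The scope of this article is limited. Theorem~\ref{thm-intro:mrc} is deduced from the structure theorem of \cite{MW}, and is a much smaller step than that theorem. We do not treat the K\"ahler case of the question. Nor do we solve what we regard as the main problem in this circle, which is to determine the anti-canonical Iitaka dimension of the rationally connected fibre (Question~\ref{ques:formula}).

\begin{notation}
We work over $\C$. Boundaries are effective $\Q$-divisors, and we follow \cite{KM98} for singularities of pairs. A \textit{fibration} is a morphism $f:X\to Y$ of normal projective varieties with $f_*\O_X=\O_Y$. A \textit{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is \'etale in codimension one. By purity of the branch locus, it is \'etale over the smooth locus. Complex spaces are Hausdorff.
\end{notation}

\section{Preliminaries}
This section collects the decomposition theorems on which the proof depends.

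\subsection{Locally constant fibrations}
\begin{defn}[{\cite[Definition~2.3]{MW}}]
A fibration $f:(X,\Delta)\to Y$ is \textit{locally constant} if there are a pair $(F,\Delta_F)$ and a homomorphism $\pi_1(Y)\to\Aut(F,\Delta_F)$ such that
$$(X,\Delta)\cong\big(\tilde Y\times(F,\Delta_F)\big)/\pi_1(Y)$$
analytically over $Y$. Here $\tilde Y$ is the universal cover, and the action is diagonal.
\end{defn}

\begin{thm}[{\cite[Theorem~1.1]{MW}}]\label{thm:MW}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef. Then there are a quasi-\'etale cover $\nu:X'\to X$ and a locally constant fibration $(X',\nu^*\Delta)\to Y$ with rationally connected fibres, where $Y$ is klt and $K_Y\equiv0$.
\end{thm}

\begin{eg}\label{eg:covers}
(1) Let $E$ be the elliptic curve with $j=0$, and let $X$ be the quotient of $E\times E$ by the scalar action of $\mu_3$. Then $X$ is a rational klt surface with $K_X\equiv0$. Its MRC fibration is constant, while that of its quasi-\'etale cover $E\times E$ is the identity.

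(2) Let $A$ be an abelian surface, and put $X=(A\times\P^1)/\mu_2$, where $\mu_2$ acts by $(a,z)\mapsto(-a,-z)$. Then $-K_X$ is nef and $W=A/\mu_2$. Since $X$ has only isolated singularities, $X\to W$ is not locally trivial over the singular points of $W$. Hence the base change in Theorem~\ref{thm-intro:mrc}~(3) is necessary.
\end{eg}

\subsection{Varieties with trivial canonical divisor}
We call a variety \textit{primitive} if it is an irreducible Calabi--Yau variety or an irreducible symplectic variety of dimension at least two, in the sense of \cite{GKP16}. Such a variety is projective, has canonical singularities, and has trivial canonical divisor. By definition, each of its quasi-\'etale covers is again primitive and has no nonzero reflexive $1$-form.

\begin{thm}\label{thm:BB}
\begin{enumerate}
\item $($\cite[Theorem~1.5]{HP19}, building on \cite{GKP16,Dru18,GGK19}$)$ Every projective klt variety with numerically trivial canonical divisor has a quasi-\'etale cover $A\times Y_1\times\dots\times Y_m$, where $A$ is an abelian variety and the $Y_i$ are primitive.
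\item $($\cite[Proposition~8.20]{GKP16}$)$ The tangent sheaf of a primitive variety is slope stable with respect to every ample divisor.
\item $($\cite[Theorem~I]{GGK19}$)$ Every finite-dimensional linear representation of the fundamental group of a primitive variety has finite image.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:forms}
Let $Z$ be a product of primitive varieties. Then no quasi-\'etale cover of $Z$ has a nonzero reflexive $1$-form.
\end{lem}
\begin{proof}
The group $\pi_1(Z_{\reg})$ is the product of the fundamental groups of the smooth loci of the factors. Hence every quasi-\'etale cover of $Z$ is dominated by a product of quasi-\'etale covers of the factors. A reflexive $1$-form on this product vanishes on the general slices in each direction, so it is zero.
\end{proof}

We use Theorems~\ref{thm:MW} and~\ref{thm:BB} in the following combined form.

\begin{lem}\label{lem:product}
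Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef. Then there is a quasi-\'etale cover $\nu:X'\to X$ such that
$$(X',\nu^*\Delta)\cong(P_0,\Delta_0)\times Y_1\times\dots\times Y_m.$$
Here the $Y_i$ are primitive, and $(P_0,\Delta_0)$ has a locally constant fibration onto an abelian variety $A$ with rationally connected fibres.
\end{lem}
\begin{proof}
Take $X'\to Y$ as in Theorem~\ref{thm:MW}, with fibre $F$. Its base change by a quasi-\'etale cover of $Y$ is normal, locally constant, and quasi-\'etale over $X'$. We may therefore assume that $Y=A\times Y_1\times\dots\times Y_m$.

Let $H$ be a very ample line bundle on $X'$. The monodromy group fixes the class of $H|_F$ in $H^2(F,\mathbb Z)$. The variety $F$ is rationally connected and has rational singularities, so $H^1(F,\O_F)=0$. Thus the monodromy group fixes the isomorphism class of $H|_F$, and it embeds in $\mathrm{PGL}(H^0(F,H|_F))$. By Theorem~\ref{thm:BB}~(3), the image of each $\pi_1(Y_i)$ is finite. After replacing $Y_i$ by a finite \'etale cover, this image is trivial. The assertion follows, with $P_0$ the inverse image of $A\times\{\mathrm{pt}\}$.
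\end{proof}

\section{A version of the Koll\'ar--Larsen theorem}
Koll\'ar--Larsen~\cite{KL09} showed that a dominant rational map from a simply connected Calabi--Yau manifold to a non-uniruled variety comes from a product decomposition. We need a singular version that allows an abelian factor. As in their work, the point is the polystability of the tangent sheaf.

\begin{prop}\label{prop:factor}
Let $Y=A\times Y_1\times\dots\times Y_m$, with $A$ abelian and the $Y_i$ primitive. Let $\varphi:Y\dashrightarrow T$ be a dominant rational map to a non-uniruled variety. Then there are an abelian subvariety $B\subseteq A$ and a subset $I\subseteq\{1,\dots,m\}$ such that $\varphi$ is the composite of the projection
$$Y\to(A/B)\times\prod_{i\notin I}Y_i$$
and a generically finite rational map.
\end{prop}
\begin{proof}
We may assume that $n:=\dim Y>0$ and that $T$ is smooth and projective. Put $Y_0:=A$, and choose an ample divisor $H_j$ on each $Y_j$. We compute degrees with respect to $H:=\sum_j\mathrm{pr}_j^*H_j$. Writing $\mathcal T_i:=\mathrm{pr}_i^*T_{Y_i}$, we have
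$$T_Y=(\Lie A\otimes\O_Y)\oplus\mathcal T_1\oplus\dots\oplus\mathcal T_m.$$

We first check that $\mathcal T_i$, which has degree zero, is stable. Let $\mathcal S\subset\mathcal T_i$ be a nonzero subsheaf of smaller rank. Expanding $H^{n-1}$, we see that $\deg\mathcal S$ is a positive linear combination of the degrees of $\mathcal S$ on the general slices $Y_j\times\{\mathrm{pt}\}$. For $j\ne i$ this degree is at most zero, because $\mathcal T_i$ is trivial on the slice. For $j=i$ it is negative by Theorem~\ref{thm:BB}~(2). Hence $\deg\mathcal S<0$. Restriction to slices also shows that the $\mathcal T_i$ are pairwise non-isomorphic.

Thus $T_Y$ is polystable of degree zero, and the decomposition above is its isotypic decomposition. It follows that every saturated subsheaf of degree zero has the form
\begin{equation}\label{eq:form}
(V\otimes\O_Y)\oplus\bigoplus_{i\in I}\mathcal T_i
\end{equation}
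for a linear subspace $V\subseteq\Lie A$ and a subset $I$.

Let $\mathcal H\subseteq T_Y$ be the saturated subsheaf of vectors tangent to the fibres of $\varphi$, and put $\mathcal N:=T_Y/\mathcal H$. Let $C$ be a general complete intersection curve for a large multiple of $H$. Near $C$, the variety $Y$ is smooth, $\varphi$ is a morphism, and $\mathcal N$ is locally free. The map $\varphi^*\Omega_T|_C\to\mathcal N^*|_C$ is generically an isomorphism, so
$$\deg\mathcal H|_C=\deg\mathcal N^*|_C\ge K_T\cdot\varphi_*C\ge0.$$
The last inequality holds because $K_T$ is pseudo-effective \cite{BDPP} and the curves $C$ sweep out a dense subset of $Y$. By semistability, $\deg\mathcal H=0$. Hence $\mathcal H$ has the form \eqref{eq:form}.

Let $B$ be the Zariski closure of $\exp(V)$ in $A$. It is an abelian subvariety. Take a general point of $Y$, with coordinates $a\in A$ and $z\in\prod_{i\notin I}Y_i$. The germ of the fibre of $\varphi$ at this point is the germ of the leaf of $\mathcal H$. Its Zariski closure is therefore
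$$(a+B)\times\prod_{i\in I}Y_i\times\{z\}.$$
So the closures of the irreducible components of the general fibres of $\varphi$ are fibres of the stated projection. This proves the assertion.
\end{proof}

\section{Descent of fibrations along finite covers}
The next proposition is the source of regularity. It needs no assumption on the canonical divisor, and its proof uses the classical norm construction.

\begin{prop}\label{prop:descent}
Let $\nu:X'\to X$ be a finite surjective morphism of normal projective varieties. Let $K\supseteq\C$ be a subfield of $\C(X)$ that is algebraically closed in $\C(X)$. Let $q:X'\to Y$ be an equi-dimensional fibration such that the subfield $\C(Y)$ of $\C(X')$ is a finite extension of $K$.

Then there is a unique equi-dimensional fibration $r:X\to W$ with $\C(W)=K$. Moreover, $r\circ\nu=\rho\circ q$ for a finite morphism $\rho:Y\to W$.
\end{prop}
\begin{proof}
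Put $d:=\dim X-\dim Y$. Let $\hat X\to X'\to X$ be a Galois closure, with group $G$, and let $\hat q:\hat X\to Y$ be the induced morphism. Fix a very ample line bundle $H$ on $Y$. For $s\in H^0(Y,H)$, set
$$N:=\bigotimes_{g\in G}(\hat q\circ g)^*H,\qquad \Nm(s):=\bigotimes_{g\in G}(\hat q\circ g)^*s\in H^0(\hat X,N).$$
Given $x\in\hat X$, we can choose $s$ with no zero on the finite set $\hat q(Gx)$. Hence finitely many sections $\Nm(s)$ generate $N$, and they define a morphism from $\hat X$ to a projective space.

The ratios
$$\Nm(s)/\Nm(t)=\prod_{g\in G}g^*(s/t)$$
are $G$-invariant, so this morphism descends to $X=\hat X/G$. Each $g^*(s/t)$ is algebraic over $K$, because $s/t$ is and $G$ fixes $K$. Thus the ratios belong to $K$. Let $r:X\to W$ be the fibration in the Stein factorisation of the descended morphism. Then $\C(W)\subseteq K$.

All the factors of $N$ are nef. So a curve on which $N$ has degree zero is contracted by $\hat q$. Consequently, every curve contracted by $r\circ\nu$ is contracted by $q$, and all the fibres of $r$ have dimension at most $d$. This gives $\dim W\ge\dim Y$. Therefore $K$ is algebraic over $\C(W)$, and so $K=\C(W)$. In particular, $r$ is equi-dimensional.

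Let $X'\to Y'\to W$ be the Stein factorisation of $r\circ\nu$. By the rigidity lemma, $q$ factors through a fibration $Y'\to Y$. The fibres of $X'\to Y'$ have dimension at least $d$, and those of $q$ have dimension $d$. Hence $Y'\to Y$ is finite, and so it is an isomorphism. This defines $\rho$.

Finally, let $r_2:X\to W_2$ be another equi-dimensional fibration with function field $K$. The image of $X$ in $W\times W_2$ is birational to both factors. The same dimension count shows that it is finite over both. By Zariski's main theorem, it is the graph of an isomorphism.
\end{proof}

\begin{lem}\label{lem:base}
Let $\rho:Y\to W$ be a finite surjective morphism of normal projective varieties. Suppose that $K_Y\sim0$ and that $W$ is not uniruled. Then $\rho$ is quasi-\'etale, $K_W\sim_\Q0$, and $W$ has canonical singularities.
\end{lem}
\begin{proof}
We may assume that $k:=\dim W>0$. Let $\mu:\tilde W\to W$ be a resolution and $D$ an ample divisor on $W$. Since $K_{\tilde W}$ is pseudo-effective \cite{BDPP}, we have $K_W\cdot D^{k-1}\ge0$. Write $K_Y=\rho^*K_W+R$ as Weil divisors, where $R\ge0$ is the ramification divisor. Then
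$$0=(\deg\rho)\,K_W\cdot D^{k-1}+R\cdot(\rho^*D)^{k-1}.$$
So $R=0$, and $(\deg\rho)K_W=\rho_*K_Y\sim0$.

The discrepancy divisor $K_{\tilde W}-\mu^*K_W$ is thus both pseudo-effective and $\mu$-exceptional. Such a divisor is effective, by a lemma of Lazarsfeld recorded in \cite{KL09}. Hence $W$ is canonical.
\end{proof}

\section{Main theorems}
\subsection{Klt pairs}
We prove the following more precise form of Theorem~\ref{thm-intro:mrc}.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef. Let $\varphi:X\dashrightarrow T$ be a dominant rational map to a non-uniruled variety such that $\C(T)$ is algebraically closed in $\C(X)$.
\begin{enumerate}
\item There is a unique equi-dimensional fibration $r:X\to W$ with $\C(W)=\C(T)$.
\item The variety $W$ has canonical singularities, and $K_W\sim_\Q0$.
\item There are an abelian variety $A_1$, a product $Z$ of primitive varieties, and a quasi-\'etale cover $W'=A_1\times Z\to W$ with the following property. Let $X_1$ be the normalisation of the main component of $X\times_WW'$, and let $\Delta_1$ be the pull-back of $\Delta$. Then
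$$(X_1,\Delta_1)\cong(P_1,\Delta_{P_1})\times Z$$
over $W'$, where $(P_1,\Delta_{P_1})\to A_1$ is a locally constant fibration.
\end{enumerate}
\end{thm}
\begin{proof}
\textit{Step 1: proof of $(1)$ and $(2)$.}
Take $\nu:X'\to X$ as in Lemma~\ref{lem:product}, and put $Y:=A\times\prod_iY_i$. The fibres of $X'\to Y$ are rationally connected and $T$ is not uniruled. So $\varphi\circ\nu$ factors through a dominant rational map $Y\dashrightarrow T$. Let $B$ and $I$ be given by Proposition~\ref{prop:factor}. After base change by an isogeny, we may assume that $A=B\times A_1$. Set
$$P:=P_0\times\prod_{i\in I}Y_i,\qquad Z:=\prod_{i\notin I}Y_i,\qquad W':=A_1\times Z.$$
Let $\Delta_P$ be the pull-back of $\Delta_0$ to $P$, and let $a:P\to A_1$ be the natural map. Then
$$q:=a\times\mathrm{id}:X'=P\times Z\to W'$$
is an equi-dimensional fibration, and $\C(W')$ is a finite extension of $\C(T)$.

Proposition~\ref{prop:descent} now gives $r:X\to W$ and a finite morphism $\rho:W'\to W$ with $r\circ\nu=\rho\circ q$. This proves (1). Lemma~\ref{lem:base} proves (2) and shows that $\rho$ is quasi-\'etale.

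\smallskip
\textit{Step 2: the direction of $Z$ descends.}
The variety $X_1$ is the normalisation of the image of $X'$ in $X\times W'$. Hence $\nu$ factors through a quasi-\'etale cover $\nu_1:X'\to X_1$ over $W'$. Let $\hat X\to X'\to X_1$ be a Galois closure, with group $G$, and let $\hat X^\circ$ be the inverse image of $(X_1)_{\reg}$.

The map $\hat X^\circ\to P_{\reg}\times Z_{\reg}$ is \'etale. So
$$T_{\hat X^\circ}=\mathcal P\oplus\mathcal Z,$$
where $\mathcal P$ and $\mathcal Z$ are the pull-backs of $T_P$ and $T_Z$. The map $\hat X\to Z$ factors through $X_1$, so its relative tangent bundle $\mathcal P$ is $G$-invariant. For $g\in G$, the subbundle $g^*\mathcal Z$ is then another complement of $\mathcal P$. It is thus the graph of a homomorphism $\theta:\mathcal Z\to\mathcal P$.

Take a general point $x\in P$. The inverse image of $\{x\}\times Z$ in $\hat X^\circ$ is a finite \'etale cover of an open subset of $Z$ whose complement has codimension at least two. On it, $\mathcal P$ is trivial and $\mathcal Z$ is the tangent bundle. So $\theta$ restricts to a collection of reflexive $1$-forms on quasi-\'etale covers of $Z$. By Lemma~\ref{lem:forms}, $\theta=0$. Therefore $\mathcal Z$ is $G$-invariant.

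\smallskip
\textit{Step 3: the factor $Z$ splits off.}
Let $\hat K\subseteq\C(\hat X)$ be the field of rational functions annihilated by $\mathcal Z$. It is the algebraic closure of $\C(P)$ in $\C(\hat X)$, and it is $G$-stable by Step~2. The field
$$K:=\hat K^G=\hat K\cap\C(X_1)$$
is algebraically closed in $\C(X_1)$, and $\C(P)=\hat K\cap\C(X')$ is a finite extension of it.

Apply Proposition~\ref{prop:descent} to $\nu_1$ and the projection $\mathrm{pr}_P:X'\to P$. We obtain an equi-dimensional fibration $s:X_1\to P_1$ and a finite morphism $\tau:P\to P_1$ with $s\circ\nu_1=\tau\circ\mathrm{pr}_P$.

Let $p:X_1\to Z$ be the natural map. We have $(s,p)\circ\nu_1=\tau\times\mathrm{id}$, so the morphism $(s,p):X_1\to P_1\times Z$ is finite and surjective. A general fibre of $s$ is irreducible of dimension $\dim Z$. It therefore equals $\nu_1(\{x\}\times Z)$ for some $x\in P$, and this is a section of $p$. Hence $(s,p)$ is birational, and so it is an isomorphism.

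Under this isomorphism, $\nu_1=\tau\times\mathrm{id}$. It follows that:
\begin{itemize}
\item $\tau$ is quasi-\'etale;
\item $\Delta_1$ is the pull-back of a divisor $\Delta_{P_1}$ on $P_1$, and $\tau^*\Delta_{P_1}=\Delta_P$;
\item $X_1\to W'$ equals $a_1\times\mathrm{id}$ for a fibration $a_1:P_1\to A_1$ with $a=a_1\circ\tau$.
\end{itemize}

\smallskip
\textit{Step 4: the fibration $a_1$ is locally constant.}
Here we follow the approach to homogeneous fibrations in \cite{BSU13,LX26}. Write $P_0=(\Lie A\times F)/\pi_1(A)$. For $v\in\Lie A_1\subseteq\Lie A$, the constant vector field $(v,0)$ on $\Lie A\times F$ is $\pi_1(A)$-invariant. It induces a vector field $\xi_v$ on $P$ that lifts $v$ and is tangent to every component of $\Delta_P$.

Since $\tau$ is \'etale over $(P_1)_{\reg}$, the formula
$$\bar\xi_v(y):=\frac1{\deg\tau}\sum_{\tau(x)=y}d\tau\big(\xi_v(x)\big)$$
defines a vector field on $(P_1)_{\reg}$. It extends to $P_1$ by normality. It again lifts $v$, and it is tangent to every component of $\Delta_{P_1}$. Thus it belongs to the Lie algebra of the algebraic group $\Gamma:=\Aut^0(P_1,\Delta_{P_1})$.

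By Blanchard's lemma \cite[Proposition~4.2.1]{BSU13}, there is a homomorphism $\Gamma\to A_1$ for which $a_1$ is equivariant. We have just seen that it is surjective. Rosenlicht's decomposition (see \cite{BSU13}) gives $\Gamma=\Gamma_{\mathrm{aff}}\Gamma_{\mathrm{ant}}$, where $\Gamma_{\mathrm{aff}}$ is connected and affine, and $\Gamma_{\mathrm{ant}}$ is connected and central. The group $\Gamma_{\mathrm{aff}}$ maps trivially to $A_1$, so $\Gamma_{\mathrm{ant}}\to A_1$ is surjective.

Choose a linear section $\lambda:\Lie A_1\to\Lie\Gamma_{\mathrm{ant}}$, and put $F_1:=a_1^{-1}(0)$. Since $\Gamma_{\mathrm{ant}}$ is commutative, $v\mapsto\exp\lambda(v)$ is a homomorphism. The map
$$\Lie A_1\times F_1\to\Lie A_1\times_{A_1}P_1,\qquad(v,x)\mapsto\big(v,\exp(\lambda(v))\cdot x\big)$$
is an isomorphism compatible with the boundaries. Through it, an element $\gamma\in\pi_1(A_1)\subset\Lie A_1$ acts by
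$$(v,x)\mapsto\big(v+\gamma,\exp(-\lambda(\gamma))\cdot x\big).$$
Hence $a_1$ is locally constant, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro:mrc}]
The general fibres of the MRC fibration are irreducible, and its base is not uniruled \cite[Corollary~1.4]{GHS03}. So Theorem~\ref{thm:main} applies. Over $W_{\reg}$, the cover $W'\to W$ is \'etale and $X_1$ is the ordinary base change. This gives the last assertion of (3).
\end{proof}

\begin{cor}
In the situation of Theorem~\ref{thm-intro:mrc}, let $(F,\Delta_F)$ be a general fibre of $r$.
\begin{enumerate}
\item If $W_{\reg}$ has no non-trivial connected finite \'etale cover, then $(X,\Delta)\cong(F,\Delta_F)\times W$.
\item If $X$ has no fibration onto a variety of intermediate dimension, then either $X$ is rationally connected, or $\Delta=0$ and $X$ is canonical with $K_X\sim_\Q0$.
\end{enumerate}
\end{cor}
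\begin{proof}
In (1) we have $W=W'=A_1\times Z$, and $A_1$ must be a point. In (2), either $W$ is a point or $r$ is an isomorphism. In the latter case $-\Delta$ is nef, so $\Delta=0$.
\end{proof}

\subsection{Log canonical pairs}
We first explain the idea behind Theorem~\ref{thm-intro:lc}. We take a $\P^1$-bundle with two disjoint sections over an elliptic Calabi--Yau threefold $Y$. Each reducible elliptic fibre has two components. We perform an inverse flip along one component in the first section, and along the other in the second section. A holomorphic model of the MRC fibration must then contract a whole elliptic fibre.

\begin{proof}[Proof of Theorem~\ref{thm-intro:lc}]
\textit{Step 1: the base.}
Let $Q\to\P^2$ be the projective completion of the total space of $\O(3)$. We use fibre coordinates $[s:t]$, where $Q_\infty=\{t=0\}$ is the section at infinity. If $\ell$ is the pull-back of a line, then $-K_Q\sim2(Q_\infty+3\ell)$.

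Choose general forms $\beta$ and $\gamma$ on $\P^2$ of degrees $9$ and $12$. Let $Y\to Q$ be the double cover
$$w^2=s^4+\beta st^3+\gamma t^4.$$
Its branch divisor belongs to $|-2K_Q|$. It misses $Q_\infty$, and it is smooth by Bertini's theorem. Hence $Y$ is a smooth projective threefold with $K_Y\sim0$. Let $e:Y\to\P^2$ be the projection. The inverse image of $Q_\infty$ consists of two disjoint sections
$$\sigma_\pm=\{t=0,\ w=\pm s^2\},$$
and $\sigma_++\sigma_-$ is $e$-ample.

The polynomial $s^4+\beta s+\gamma$ is a square only when $\beta=\gamma=0$. So the reducible fibres of $e$ lie over the $108$ transversal intersection points of $\{\beta=0\}$ and $\{\gamma=0\}$. Each of them is the union of two smooth rational curves $C_\pm=\{w=\pm s^2\}$, which meet at one point. We have
$$\sigma_\pm\cdot C_\pm=1,\qquad\sigma_\pm\cdot C_\mp=0.$$
In particular, $\sigma_+$ and $\sigma_-$ are $e$-nef and $e$-big. They are $e$-semi-ample by the relative basepoint-free theorem \cite[Theorem~3.24]{KM98}.

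We compute the normal bundle $N$ of $C_+$ in $Y$. Use $(\beta,\gamma)$ as local coordinates on $\P^2$, and put $u:=w-s^2$. Linearising the equation shows that $N$ is the kernel of the surjection
$$\O_{\P^1}(2)\oplus\O_{\P^1}^{\oplus2}\to\O_{\P^1}(4),\qquad(u,\beta,\gamma)\mapsto2s^2u-\beta st^3-\gamma t^4.$$
This map is injective on global sections. So $\deg N=-2$ and $H^0(N)=0$, which means that $N\cong\O(-1)^{\oplus2}$. The same holds for $C_-$.

All the fibres of $e$ are reduced, and $\P^2$ is simply connected. Hence the fundamental group of a general fibre surjects onto $\pi_1(Y)$ \cite[Lemma~1.5]{Nor83}. A general fibre close to $C_+\cup C_-$ lies in a neighbourhood that retracts onto this simply connected curve. Therefore $Y$ is simply connected.

\smallskip
\textit{Step 2: a ruled fourfold.}
Let
$$\pi:X_0:=\P\big(\O_Y(\sigma_+)\oplus\O_Y(\sigma_-)\big)\to Y$$
be the bundle of one-dimensional quotients, with tautological class $\zeta$. Let $S_\pm$ be the section given by the quotient $\O_Y(\sigma_\pm)$, and put $S_0:=S_++S_-$. Then
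$$\zeta\sim S_\pm+\pi^*\sigma_\mp,\qquad\zeta|_{S_\pm}\sim\sigma_\pm,\qquad K_{X_0}+S_0\sim0.$$
Since $S_+$ and $S_-$ are disjoint, $\zeta$ is semi-ample over $\P^2$. Let $X_0\to\bar X$ be the associated contraction over $\P^2$.

Let $C\subset X_0$ be an irreducible curve over a point of $\P^2$ with $\zeta\cdot C=0$. Suppose that $C\not\subset S_0$. The first relation then gives $\sigma_\pm\cdot\pi_*C=0$. So $C$ is a fibre of $\pi$ and $\zeta\cdot C=1$, a contradiction. Therefore the contracted curves are exactly the copies of the curves $C_-$ in $S_+$ and of the curves $C_+$ in $S_-$.

These curves are finite in number and pairwise disjoint. Each of them satisfies $S_0\cdot C=-1$. By Step~1, its normal bundle in $X_0$ is $\O(-1)^{\oplus3}$.

\smallskip
\textit{Step 3: the inverse flips.}
Let $b:\hat X\to X_0$ be the blowing-up along all these curves. Let $E$ be the exceptional divisor, and let $\hat S=b^*S_0-E$ be the strict transform of $S_0$. Then $K_{\hat X}+\hat S\sim E$. Each component of $E$ has the form $C\times\P^2$. On it, the divisors $E$, $\hat S$ and $-K_{\hat X}$ have bidegrees
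$$(-1,-1),\qquad(0,1),\qquad(1,2),$$
respectively. So $-K_{\hat X}$ is ample over $\bar X$, and $\hat S$ is nef over $\bar X$.

By the relative basepoint-free theorem, $\hat S$ defines a contraction $b':\hat X\to X$ onto a normal projective variety. Its positive-dimensional fibres are the curves $C\times\{\mathrm{pt}\}$. The divisor $E$ has degree $-1$ on them. By the Fujiki--Nakano criterion \cite{FN72}, $X$ is smooth, and $b'$ is the blowing-up along a disjoint union of planes.

Put $S:=b'_*\hat S$. Then $K_X+S\sim0$ and $\hat S=b'^*S$. The divisor $S$ is smooth away from the planes. It restricts to a reduced line on each plane, so it is smooth along them as well.

The fourfold $X$ is birational to $\P^1\times Y$. Hence it is simply connected. Since $Y$ is not uniruled, the induced map $X\dashrightarrow Y$ is the MRC fibration.

\smallskip
\textit{Step 4: there is no holomorphic model.}
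Let $r:X\to W$ be a holomorphic map that is constant on the general fibres of $X\dashrightarrow Y$. The $\C^*$-bundle $X_0\setminus S_0\to Y$ is an open subset of $X$. By continuity, $r$ is constant on all its fibres. Using local sections, we obtain a holomorphic map $h:Y\to W$ with $r=h\circ\pi$ on this open set. It follows that
$$r\circ b'=h\circ\pi\circ b$$
on all of $\hat X$.

The left-hand side contracts each curve $C\times\{\mathrm{pt}\}$. Hence $h$ contracts both $C_+$ and $C_-$, and so it contracts a whole fibre of $e$. By the rigidity lemma, it contracts the nearby fibres too. Therefore $\dim r(X)=\dim h(Y)\le2$. The base of the MRC fibration has dimension three, so $r$ does not represent it.
\end{proof}

\section{Questions}
Theorem~\ref{thm-intro:mrc} says nothing about the rationally connected fibre, whose anti-canonical divisor need not be abundant. Write $\nu(D)$ and $n(D)$ for the numerical dimension and the nef dimension of a nef divisor $D$. The triple $(\kappa,\nu,n)$ of $-K$ equals $(0,1,2)$ for the blowing-up of $\P^2$ at nine very general points. Its three entries are equal when $-K$ is semi-ample. These examples and their products suggest the following formula, which we have not been able to prove.

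\begin{ques}\label{ques:formula}
Let $X$ be a smooth rationally connected projective variety with $-K_X$ nef. Is it true that
$$\kappa(X,-K_X)+n(-K_X)=2\nu(-K_X)?$$
In particular, is $\kappa(X,-K_X)\ge2\nu(-K_X)-\dim X$?
\end{ques}

The proof of Theorem~\ref{thm-intro:lc} uses both components of the boundary.

\begin{ques}
Let $X$ be a smooth projective variety and $S$ a smooth irreducible divisor such that $-(K_X+S)$ is nef. Is the MRC fibration of $X$ represented by a morphism?
\end{ques}

\end{document}
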